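\documentclass[12pt,a4paper]{amsart}
\usepackage{amssymb}
\usepackage[centering,text={15.5cm,22cm}]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{setup}[theorem]{Setup}
\numberwithin{equation}{section}

\newcommand{\NN}{\mathbb{N}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\kk}{\Bbbk}
\newcommand{\shH}{\mathcal{H}}
\newcommand{\shK}{\mathcal{K}}
\newcommand{\shM}{\mathcal{M}}
\newcommand{\shO}{\mathcal{O}}
\newcommand{\shT}{\mathcal{T}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Der}{\operatorname{Der}}
\newcommand{\Ext}{\operatorname{Ext}}
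\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Frac}{\operatorname{Frac}}
\newcommand{\depth}{\operatorname{depth}}
\newcommand{\codim}{\operatorname{codim}}

\begin{document}

\title[Sharp finite determinacy of degenerations and log morphisms]
{Sharp finite determinacy of degenerations and of log morphisms with arbitrary nearby fibres}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

We determine how many orders in the deformation parameter are needed to recover a degenerating family, or the log structure on its central fibre. Two examples from Ruddat's article \cite{Ru18} show what to expect. The first is
$$xy=t^N.$$
A perturbation of order $k>N$ multiplies the right-hand side by a unit, so it does not change the germ at the origin. The order $k=N$ is too small, since $xy=t^{N+1}$ has the same reduction modulo $t^N$. For a general family with rigid nearby fibres, Ruddat defines $N$ by means of the cotangent cohomology modules $T^1$ and $T^2$ and proves determinacy for $k>4N$. We show that in characteristic zero $k>N$ always suffices.

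The second example is
$$xy=t^Nw^M,\qquad M\ge2.$$
It is not determined at any order, because adding $t^k$ smooths the nearby fibres. Nevertheless, for $k>N$ this perturbation leaves the log structure on the central fibre unchanged. We show that this is a general fact: the log central fibre of \emph{every} normal degeneration in characteristic zero is finitely determined. We also find the optimal order.

Let $B$ be a discrete valuation ring containing $\QQ$ with uniformizer $t$, for instance a local ring of a smooth complex curve. Let $f:X\to Y=\Spec B$ be flat of finite type with $X$ normal. We write $X_0$ for the central fibre and $X_k$ for the subscheme $t^k=0$ when $k\ge1$, so $X_1=X_0$. The functions that are invertible outside $X_0$ form a log structure in the \'etale topology, and its restriction to $X_0$ gives a log morphism $X_0^\dagger\to0^\dagger$.

Let $W\subset X_0$ be a closed subset of codimension at least three in $X$, and let $N\ge1$ and $c\ge0$ be integers. We say that $(W,N,c)$ \emph{controls} $f$ if
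\begin{enumerate}
\item[(a)] at each point of $X_0\setminus W$, the element $t^N$ annihilates $\shT^1_{X/Y}$ and the $t$-power torsion of $\shT^2_{X/Y}$, and
\item[(b)] $t^c$ annihilates the local cohomology sheaf $\shH^2_W(\shO_X)$.
\end{enumerate}
Such a triple always exists (Lemma~\ref{lem-exists}). If $X$ satisfies Serre's condition $S_3$, then (b) holds with $c=0$.

\begin{theorem}\label{thm-intro}
Suppose that $(W,N,c)$ controls $f$. Let $X'\to Y$ be flat of finite type and let $\varphi:X'_k\to X_k$ be an isomorphism over $Y$ with
$$k>N+c.$$
Then
\begin{enumerate}
\item $X$ and $X'$ are \'etale locally isomorphic over $Y$ at each point of $X_0\setminus W$,
\item $X'$ is normal at each point of $X'_0$, and
\item the reduction of $\varphi$ modulo $t$ lifts canonically to an isomorphism ${X'_0}^\dagger\to X_0^\dagger$ over $0^\dagger$ on the whole central fibre.
\end{enumerate}
For all $N\ge1$ and $c\ge0$ there is an example in which \textup{(3)} fails for $k=N+c$.
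\end{theorem}

If $f$ is smooth outside $X_0$, we may take $W=\emptyset$ and $c=0$. This gives \cite[Theorem 1.1]{Ru18} with the order $N+1$ in place of $4N+1$. The additional requirement in \cite[\S5]{Ru18}, that $2N$ bound the vanishing orders of the generators of the log structure, is not needed. For general $f$, the second example shows that (1) cannot hold along $W$. Normality cannot be dropped either, as one sees by comparing $xy=0$ with $xy=t^k$. Theorem~\ref{thm-log} is a more general version that covers thickenings of $X_0$ and positive residue characteristic.

Even for smooth nearby fibres it can pay to choose $W$ non-empty, because $N$ then has to be computed only in codimension two.

\begin{corollary}\label{cor-intro}
Assume that $X$ is normal and $S_3$. Assume also that at each point $x\in X_0$ with $\dim\shO_{X,x}\le2$, the family is \'etale locally smooth over $\{uv=t^\ell\}$ for some $1\le\ell\le N$. Then $X_{N+1}\to Y_{N+1}$ determines $X_0^\dagger\to0^\dagger$.
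\end{corollary}

Indeed, one takes for $W$ the intersection of $X_0$ with the support of $t^N\shT^1_{X/Y}\oplus\shT^2_{X/Y}$.

Finite determinacy of the log central fibre is due to Illusie for semistable families, see \cite[A.4]{Na98}, to Kisin \cite{Ki03} for log smooth ones, and to Ruddat for smooth or rigid nearby fibres. Ruddat also treats non-rigid nearby fibres, provided that the two families agree to all orders in $t$ along a thickened divisor containing the non-rigid locus. Felten \cite[\S3.4]{Fe26} obtains the order in Corollary~\ref{cor-intro} for generically log smooth families. There the log structures are compared only away from the log singular locus.

The local isomorphisms in (1) have a longer history. Newton's method, in the form given by Elkik \cite{El73} and Gabber--Ramero \cite[\S5.4]{GR03}, requires an order of about $2h$, where $t^h$ annihilates the whole functor $T^1(X/Y,-)$. This forces the nearby fibres to be smooth, and one can then take $N=h$. For group actions on spaces of equations, the exponential map removes the factor two in characteristic zero \cite{Ma68,BPW87,BGK22}, while the general bound of \cite{BGK22} in positive characteristic retains it. For complete intersections in characteristic zero, the results of \S\ref{sec-results} are in essence instances of that theory, and we borrow its use of the exponential and the logarithm. What we add is the treatment of relations among the equations, and the exact factor $p/(p-1)$ in characteristic $p$. The same denominator $p-1$ arises from divided powers in Fontaine's ramification bound \cite{Fo85}.

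The main new step for (3) is the passage across $W$, where no local isomorphism need exist. We have to show that a divisor supported in the central fibre is Cartier on $X$ if it is Cartier on $X'$. The Lefschetz theorems for local Picard groups of Koll\'ar \cite{Ko12,Ko14} and Bhatt--de Jong \cite{BdJ14} address such questions from dimension four on, but restriction to a hypersurface is not injective in dimension three. Lemma~\ref{lem-length} provides a substitute for divisors supported in the central fibre.

\section{Sharp local uniqueness results}\label{sec-results}

As in \cite{Ru18}, local uniqueness has a formal, an \'etale and an analytic form. The proofs are in \S\ref{sec-proofs}. We treat non-rigid nearby fibres in \S\ref{sec-nonrigid} and log structures in \S\ref{sec-log}. The examples that show sharpness are in \S\ref{sec-sharp}. For the functors $T^i$ we refer to \cite{LS67,Ha10}.

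\begin{setup}\label{setup}
Let $B$ be a Noetherian ring, $t\in B$ a non-zero-divisor, and $X=\Spec A\to Y=\Spec B$ flat of finite type. Let $Z\subset X$ be a closed subscheme, possibly empty, on which $t$ is a non-zero-divisor, and let $I$ be its ideal. Let $N\ge1$ be such that, in a neighbourhood of $X_0$,
\begin{equation}\label{eq-N}
t^N\text{ annihilates }T^1(A/B,I)\text{ and the $t$-power torsion of }T^2(A/B,I).
\end{equation}
This is the integer used in \cite[\S3.8]{Ru18}. Let $p$ be the smallest prime that is not invertible in $B$, and put
$$N_p=\frac{p}{p-1}\,N.$$
If $\QQ\subset B$, we set $p=\infty$ and $N_p=N$.

An \emph{approximation of order $k$} consists of a flat Noetherian $Y$-scheme $X'=\Spec A'$, a closed subscheme $Z'$ with ideal $I'$, and a $Y$-isomorphism $\varphi:X'_k\cup Z'\to X_k\cup Z$ that identifies $Z'$ with $Z$. Hats denote $t$-adic completions.
\end{setup}

\begin{theorem}[\bf formal]\label{thm-formal}
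For each approximation of order $k>N_p$, there is an isomorphism $\widehat X'\to\widehat X$ over $\widehat Y$ that agrees with $\varphi$ on $X'_{k-N}\cup\widehat Z'$.
\end{theorem}

\begin{theorem}[\bf \'etale local]\label{thm-etale}
Let $B$ be excellent. Consider an approximation of finite type over $Y$ whose order satisfies $k>N$ and $k\ge N_p$. Then each $x\in X_0$ has \'etale neighbourhoods $U$ in $X$ and $U'$ in $X'$ with a $Y$-isomorphism $U'\to U$ that is compatible with $\varphi$ over $X'_{k-N}\cup Z'$.
\end{theorem}

\begin{theorem}[\bf analytic]\label{thm-analytic}
Replace the schemes in Setup~\ref{setup} by germs of complex analytic spaces at points where $t$ vanishes, and $T^i$ by its analytic counterpart. For each approximation of order $k>N$, there is an isomorphism of germs $X'\to X$ over $Y$ that agrees with $\varphi$ on $X'_{k-N}\cup Z'$.
\end{theorem}

The corresponding theorems of \cite{Ru18} assume $k>4N$ and give agreement modulo $t^{k-2N}$. Our inequalities for $k$ are optimal for every $N$, in characteristic zero and in every characteristic $p$. In particular, the formal and the \'etale statement really differ at $k=N_p$. The exponent $k-N$ is optimal too, and the condition on $T^2$ cannot be omitted. For complete intersections in characteristic zero, the order is exact for each individual family.

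\begin{proposition}\label{prop-converse}
Let $B\supset\QQ$ be a discrete valuation ring with uniformizer $t$, let $Z=\emptyset$, and let $A=B[z_1,\dots,z_n]/(h_1,\dots,h_m)$, where the $h_\mu$ form a regular sequence modulo $t$. For $k\ge2$, the following are equivalent.
\begin{enumerate}
\item $t^{k-1}\shT^1_{X/Y}$ vanishes along $X_0$.
\item For each approximation of order $k$, some isomorphism $\widehat X'\to\widehat X$ over $\widehat Y$ agrees with $\varphi$ modulo $t$.
\end{enumerate}
\end{proposition}

\section{Proofs of the sharp local uniqueness results}\label{sec-proofs}

\subsection{A common presentation}\label{subsec-pres}
Since $t$ is a non-zero-divisor on $Z\cong Z'$, the map $\varphi$ corresponds to an isomorphism $A/t^kI\cong A'/t^kI'$. Choose a surjection $B[z]=B[z_1,\dots,z_n]\to A$ and lift the induced map $B[z]\to A'/t^kI'$ to $A'$. Let $P$ be the $t$-adic completion of $B[z]$. The maps $P\to\widehat A$ and $P\to\widehat A'$ are surjective, because they are so modulo $t$. Let $J$ and $J'$ be their kernels, and let $\fa\subset P$ be the common preimage of $\widehat I$ and $\widehat I'$. Then
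$$J+t^k\fa=J'+t^k\fa,\qquad J\cap tP=tJ.$$
From now on we write $I$ for $\widehat I=\fa/J$. We use \eqref{eq-N} through the following two properties.
\begin{enumerate}
\item[(T1)] For each $\gamma\in\Hom_P(J,I)$ there is a derivation $\xi=\sum\xi_\nu\,\partial/\partial z_\nu$ with $\xi_\nu\in\fa$ such that $\xi(h)=t^N\gamma(h)$ in $I$ for all $h\in J$.
\item[(T2)] For $l>N$, the reduction modulo $t$ of any homomorphism $J\to I/t^lI$ lifts to a homomorphism $J\to I$.
\end{enumerate}
Property (T1) follows from the definition of $T^1$ and the flatness of completion. For (T2), the obstruction to lifting $J\to I/t^lI$ to $I$ is an element $\delta$ of $T^2(A/B[z],I)=T^2(A/B,I)$ with $t^l\delta=0$. The obstruction for the reduction modulo $t$ is $t^{l-1}\delta$, which vanishes as $l-1\ge N$.

We will also use \S\ref{subsec-compare} and \S\ref{subsec-flows} with $B[z]$ replaced by an \'etale $B[z]$-algebra, or in the analytic case by $B\{z\}$. The arguments below cover these cases.

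\subsection{Comparing ideals}\label{subsec-compare}
Let $l\ge1$. We call an ideal $K\subset\fa$ \emph{$l$-close} to $J$ if $P/K$ has no $t$-torsion and $K+t^l\fa=J+t^l\fa$. In this case, for $h\in J$ there is $g\in\fa$ with $h-t^lg\in K$, and $g$ is unique modulo $K$. Thus $h\mapsto g$ is a homomorphism $J\to\fa/(K+t^l\fa)=I/t^lI$. We denote its reduction modulo $t$ by
$$d_l(K)\in\Hom_P(J,I/tI).$$
By (T2), it lifts to $\Hom_P(J,I)$ when $l>N$.

Let $\sigma$ be a $B$-algebra automorphism of $P$ that is the identity modulo $t\fa$. We say that $\sigma$ has \emph{leading term} $\lambda:J\to I/tI$ in order $l$ if
$$\sigma(h)\equiv t^l\lambda(h)\pmod{J+t^{l+1}\fa}\qquad\text{for all }h\in J.$$

\begin{lemma}\label{lem-close}
Let $K$ be $l$-close to $J$.
\begin{enumerate}
\item If $d_l(K)=0$, then $K$ is $(l+1)$-close to $J$.
\item If $\sigma$ has leading term $\lambda$ in order $l$, then $\sigma(K)$ is $l$-close to $J$ and $d_l(\sigma(K))=d_l(K)-\lambda$.
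\end{enumerate}
\end{lemma}

\begin{proof}
Let $J_1,J_2\subset\fa$ be ideals such that $P/J_1$ has no $t$-torsion and $J_1\subset J_2+tP$. We claim that for $m\ge1$,
\begin{equation}\label{eq-reverse}
J_2\subset J_1+t^m\fa\quad\Longrightarrow\quad J_1\subset J_2+t^m\fa.
\end{equation}
Given $h\in J_1$, choose $h_2\in J_2$ with $h-h_2\in tP$, and then $h_1\in J_1$ with $h_2-h_1\in t^m\fa$. We have $h-h_1\in J_1\cap tP=tJ_1$. Hence $J_1\subset J_2+t^m\fa+tJ_1$, and Nakayama's lemma proves the claim.

In (1), each $g$ in the definition of $d_l(K)$ lies in $J+t\fa=K+t\fa$. So $J\subset K+t^{l+1}\fa$, and \eqref{eq-reverse} gives $K\subset J+t^{l+1}\fa$.

In (2), each element of $K$ has the form $h-t^lg$ with $h\in J$ and $g\in\fa$. Write $\sigma(h)=h_1+t^lg_1$, where $h_1\in J$ and $g_1\in\fa$ represents $\lambda(h)$. Then
$$\sigma(h-t^lg)=h_1-t^l(\sigma(g)-g_1).$$
Thus $\sigma(K)\subset J+t^l\fa$, and $\sigma(K)$ is $l$-close to $J$ by \eqref{eq-reverse}. The formula for $d_l(\sigma(K))$ follows because $\sigma(g)-g\in t\fa$ and $h_1-h\in J\cap tP=tJ$.
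\end{proof}

\subsection{Truncated flows}\label{subsec-flows}
A Newton step $z\mapsto z+t^j\xi(z)$ has an error of order $t^{2j}$. If we follow the flow of $\xi$ instead, the error terms acquire an additional factor $t^N$. In characteristic $p$, this works for the terms of degree less than $p$. We write $\bar\gamma$ for the reduction of $\gamma$ modulo $t$.

\begin{lemma}\label{lem-flow}
Let $l>N$ and $l\ge N_p$, and let $\gamma\in\Hom_P(J,I)$. There is a map $q:J\to I/tI$ with the following property. For each $a\in P$, there is an automorphism $\sigma_a$ that is the identity modulo $t^{l-N}\fa$ and has leading term
$$a\bar\gamma+a^pq$$
in order $l$. If $l>N_p$, the second summand is absent.
\end{lemma}

\begin{proof}
Put $j=l-N\ge1$. Then $pj\ge l$, with equality only if $l=N_p$. Choose $\xi$ as in (T1). We have $\xi(J)\subset J+t^N\fa$, $\xi(P)\subset\fa$ and $\xi(t)=0$. So $\xi$ preserves $J+t^N\fa$, and
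\begin{equation}\label{eq-key}
\xi^m(J)\subset J+t^N\fa\qquad\text{for all }m\ge1.
\end{equation}

We define a $B$-algebra map $\Phi=\sum_ms^m\Phi_m:P\to P[[s]]$ with $\Phi_0=\mathrm{id}$. For $p=\infty$, let $\Phi=\exp(s\xi)$. Otherwise, let $\Phi$ be the unique such map with
$$\Phi(z_\nu)=\sum_{m<p}\frac{s^m}{m!}\,\xi^m(z_\nu).$$
By the Leibniz rule, $\sum_{m<p}s^m\xi^m/m!$ is a ring homomorphism modulo $s^p$. It agrees with $\Phi$ on the coordinates, so $\Phi_m=\xi^m/m!$ for $m<p$. Similarly, $\Phi$ agrees with the constant map after projection to $(P/\fa)[[s]]$, so $\Phi_m(P)\subset\fa$ for all $m\ge1$.

Substituting $s=at^j$ gives an endomorphism $\sigma_a$ of $P$ that is the identity modulo $t^j\fa$. It is an automorphism since $P$ is complete. For $h\in J$, consider
$$\sigma_a(h)=\sum_m a^mt^{jm}\Phi_m(h)\pmod{J+t^{l+1}\fa}.$$
The term $m=1$ is $t^la\gamma(h)$. The terms with $2\le m<p$ vanish by \eqref{eq-key}, because $2j+N\ge l+1$. The terms with $m>p$ vanish because $jm>l$. The term $m=p$ is $t^la^pq(h)$, where $q(h)$ is the class of $t^{pj-l}\Phi_p(h)$. This class is zero if $pj>l$.
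\end{proof}

\begin{proposition}[Matching ideals]\label{prop-match}
If $K$ is $k$-close to $J$ and $k>N_p$, then $\tau(K)=J$ for a $B$-algebra automorphism $\tau$ of $P$ that is the identity modulo $t^{k-N}\fa$.
\end{proposition}

\begin{proof}
Lift $d_k(K)$ to $\gamma\in\Hom_P(J,I)$ and apply Lemma~\ref{lem-flow} with $a=1$. We obtain an automorphism $\tau_k$ that is the identity modulo $t^{k-N}\fa$. By Lemma~\ref{lem-close}, $\tau_k(K)$ is $(k+1)$-close to $J$. Repeating the step gives automorphisms $\tau_l$ for all $l\ge k$, with $\tau_l$ the identity modulo $t^{l-N}\fa$. The products $\tau_l\circ\dots\circ\tau_k$ converge to an automorphism $\tau$ that is the identity modulo $t^{k-N}\fa$. The ideals $\tau(K)$ and $J$ agree modulo every power of $t$, so they are equal.
\end{proof}

\subsection{Proofs of the results of \S\ref{sec-results}}

\begin{proof}[Proof of Theorem~\ref{thm-formal}]
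Apply Proposition~\ref{prop-match} to $K=J'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-etale}]
We first construct the formal isomorphism after passing to \'etale neighbourhoods of $x$. By Theorem~\ref{thm-formal}, only the case $k=N_p$ needs attention. If $p$ is invertible at $x$, we invert it in $B$, which makes the inequality strict. So assume that the residue field $\kappa(x)$ has characteristic $p$.

Let $\gamma_1,\dots,\gamma_r$ generate $\Hom_P(J,I)$, and let $q_1,\dots,q_r$ be the maps of Lemma~\ref{lem-flow} for $l=k$. By Lemma~\ref{lem-close}(2) with $K=J$, the map $-(\bar\gamma_\mu+q_\mu)$ is the value of $d_k$ on a $k$-close ideal. Hence $q_\mu$ is linear and lifts to $\Hom_P(J,I)$. We can therefore write
$$q_\mu=\sum_\nu e_{\mu\nu}\bar\gamma_\nu,\qquad d_k(J')=\sum_\nu b_\nu\bar\gamma_\nu,\qquad e_{\mu\nu},b_\nu\in B[z].$$
Adjoin to $B[z]$ variables $a_1,\dots,a_r$ subject to
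\begin{equation}\label{eq-AS}
a_\nu+\sum_\mu e_{\mu\nu}a_\mu^p=b_\nu\qquad(1\le\nu\le r),
\end{equation}
and invert the Jacobian determinant, which is $1$ modulo $p$. The resulting algebra is \'etale over $B[z]$. It has a point over $x$, because the left-hand sides of \eqref{eq-AS} define an \'etale, hence surjective, endomorphism of the group $\mathbb G_a^r$ over $\kappa(x)$.

Replace $B[z]$ by this algebra, and $X,X'$ by their base changes. Condition \eqref{eq-N} persists, the flows $\Phi$ extend uniquely, and $\gamma_\mu$, $q_\mu$ and $d_k(J')$ extend linearly. Apply to $J'$ in turn the $r$ automorphisms with leading terms $a_\mu\bar\gamma_\mu+a_\mu^pq_\mu$. By \eqref{eq-AS} these terms add up to $d_k(J')$, so the resulting ideal is $(k+1)$-close to $J$. Proposition~\ref{prop-match} now gives an isomorphism $\widehat A\to\widehat A'$ that agrees with $\varphi$ modulo $t^{k-N}\widehat I'$.

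It remains to algebraize, which we do as in \cite{Ru18}. Write $A=B[y_1,\dots,y_d]/(h_1,\dots,h_m)$, choose lifts $y'_\nu\in A'$ of the $\varphi^*y_\nu$, and let $g_1,\dots,g_s$ generate $I'$. Substitute $y_\nu=y'_\nu+t^{k-N}\sum_\mu g_\mu u_{\nu\mu}$ into the equations $h_1=\dots=h_m=0$. This polynomial system in the $u_{\nu\mu}$ has a solution in the completed local ring of $X'$ at $x$. Over an excellent henselian local ring, a polynomial system that is solvable in the completion is solvable in the ring \cite{Ar69,Po86}. We obtain an \'etale neighbourhood $U'$ of $x$ in $X'$ and a $Y$-morphism $U'\to X$ that is compatible with $\varphi$ as required. It is \'etale modulo $t$, and $t$ is a non-zero-divisor on both sides. By the local flatness criterion it is \'etale at $x$. Shrink $U'$ and put $U=U'$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-analytic}]
Apply Proposition~\ref{prop-match} to the $t$-adic completion of $B\{z\}$. This gives a formal solution of the system in the previous proof, which now consists of analytic equations. By \cite[Theorem 1.2]{Ar68}, there is a convergent solution. The resulting map $A\to A'$ of analytic algebras is bijective modulo $t$, so it is surjective. Its kernel $K$ lies in $tA$, and $A'$ has no $t$-torsion. Hence $K=tK$ and $K=0$.
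\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop-converse}]
As $\shT^2_{X/Y}$ vanishes along $X_0$, Theorem~\ref{thm-formal} shows that (1) implies (2).

Assume (2). Given $\beta\in\Hom_P(J,\widehat A)$, choose $g_\mu\in B[z]$ representing $\beta(h_\mu)$ modulo $t$. The equations $h_\mu-t^kg_\mu$ define an approximation of order $k$ with $d_k(J')=\bar\beta$. The isomorphism in (2) lifts to an automorphism $\sigma$ of $P$ that is the identity modulo $t$ and satisfies $\sigma(J')=J$. Then $\log\sigma=t\xi$ for a $B$-derivation $\xi$ of $P$. Since $\sigma$ preserves $J+t^kP$, so does $t\xi$. Hence $\xi$ preserves $J+t^{k-1}P$, and the map $J\to\widehat A$ induced by $\xi$ equals $t^{k-1}\gamma$ for some $\gamma\in\Hom_P(J,\widehat A)$.

It follows that $\sigma=\exp(t\xi)$ has leading term $\bar\gamma$ in order $k$, and Lemma~\ref{lem-close} gives $\bar\beta=\bar\gamma$. The class of $\gamma$ in $T=T^1(A/B,A)\otimes_A\widehat A$ is killed by $t^{k-1}$. Thus $t^{k-1}T=t^kT$, and Nakayama's lemma gives (1).
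\end{proof}

\section{Families with non-rigid nearby fibres}\label{sec-nonrigid}

In this section and the next, $B$ is an excellent discrete valuation ring of any characteristic with uniformizer $t$, and $f:X\to Y=\Spec B$ is flat of finite type with $X$ normal. Controlling triples are defined as in the introduction.

\begin{lemma}\label{lem-exists}
If the generic fibre of $f$ is smooth in codimension one, then some triple controls $f$. This holds in particular if $\Frac B$ has characteristic zero.
\end{lemma}

\begin{proof}
Let $\Sigma$ be the closure of the non-smooth locus of the generic fibre. Then $W=\Sigma\cap X_0$ has codimension at least three. On $X\setminus\Sigma$, the coherent sheaves $\shT^1_{X/Y}$ and $\shT^2_{X/Y}$ are supported in $X_0$, which gives $N$.

Grothendieck's finiteness theorem \cite[Exp.~VIII, \S2]{Gr68} applies to schemes that locally embed in regular ones. It says that $\shH^2_W(\shO_X)$ is coherent if
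$$\depth\shO_{X,y}+\codim\big(W\cap\overline{\{y\}},\overline{\{y\}}\big)\ge3\qquad\text{for all }y\notin W.$$
The inequality is clear if the depth is at least two. Otherwise the depth equals $\dim\shO_{X,y}$ by normality, and the inequality holds because $X$ is catenary. A coherent sheaf supported in $W$ is killed by a power of $t$, which gives $c$.
\end{proof}

We need two consequences of local duality. Let $(R,\fm)$ be a quotient of a regular local ring $P$ of dimension $n$, and let $M$ be a finite $R$-module. Then $H^i_\fm(M)$ is the Matlis dual of $\Ext_P^{n-i}(M,P)$. If $\dim R/\fp=1$, the Matlis dual of $\Ext_P^{n-i}(M,P)_\fp$ is $H^{i-1}_\fp(M_\fp)$. This implies the following.
\begin{enumerate}
\item[(D1)] If $M$ has no associated prime $\fp$ with $\dim R/\fp=1$, then $H^1_\fm(M)$ has finite length.
\item[(D2)] If a power of $t\in R$ kills $H^1_\fm(R)$ and $H^2_\fm(R)$, then $\depth R_\fp\ge2$ for all $\fp$ with $t\notin\fp$ and $\dim R/\fp=1$.
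\end{enumerate}

\begin{proposition}[Transfer of normality]\label{prop-normal}
Suppose that $(W,N,c)$ controls $f$. Let $X'\to Y$ be flat of finite type with $X'_{c+1}\cong X_{c+1}$ over $Y$, and assume that $X'$ is normal at the points of $X_0\setminus W$. Then $t^c\shH^2_W(\shO_{X'})=0$, and $X'$ is normal at all points of $X_0$.
\end{proposition}

\begin{proof}
The schemes $X$ and $X'$ have the same depth at each point of $X_0$. So $\shH^0_W$ and $\shH^1_W$ vanish for both structure sheaves. Hence $\shH^1_W(\shO_{X_{c+1}})$ is the kernel of $t^{c+1}$ both on $\shH^2_W(\shO_X)$ and on $\shH^2_W(\shO_{X'})$. On the latter sheaf, $t^c$ and $t^{c+1}$ therefore have the same kernel. Since this sheaf is $t$-power torsion, it is killed by $t^c$.

Let $R'$ be the local ring of $X'$ at a point of $X_0$. By Serre's criterion, it suffices to show that $R'_\fp$ is normal whenever $\depth R'_\fp\le1$. Let $\fq$ be a minimal prime over $\fp+(t)$, and suppose that $\fq\in W$. Then $\depth R'_\fq\ge2$, so $\fq\ne\fp$. Thus $t\notin\fp$ and $\dim(R'/\fp)_\fq=1$. As $H^0_W$ and $H^1_W$ vanish, $H^2_\fq(R'_\fq)$ is a submodule of $H^2_W(R'_\fq)$ and is killed by $t^c$. This contradicts (D2). Hence $\fq\notin W$, so $R'_\fq$ is normal, and so is its localization $R'_\fp$.
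\end{proof}

For the rest of this section, $(R,\fm)$ is a normal local ring that is a quotient of a regular local ring, and $0\ne t\in\fm$. A Weil divisor $E$ is \emph{vertical} if it is supported in $t=0$. We write $R(E)$ for its divisorial fractional ideal and put $\bar R(E)=R(E)/tR(E)$. Since $R(E)$ satisfies $S_2$, the associated primes of $\bar R(E)$ have height one.

\begin{lemma}\label{lem-length}
Assume $\dim R\ge3$, and let $D$ be a vertical divisor. If $\bar R(D)$ and $R/tR$ are isomorphic on the punctured spectrum $U$, then $H^1_\fm(\bar R(D))$ and $H^1_\fm(R/tR)$ have the same finite length.
\end{lemma}

\begin{proof}
For each vertical divisor $E$, we have an exact sequence
\begin{equation}\label{eq-hull}
0\to\bar R(E)\to\Gamma(U,\bar R(E))\to H^1_\fm(\bar R(E))\to0.
\end{equation}
The last term has finite length by (D1). Call this length $\ell(E)$.

Let $F$ be a vertical prime divisor. Then $tR(E+F)\subset R(E)\subset R(E+F)$. The inclusion and multiplication by $t$ induce a complex of period two,
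\begin{equation}\label{eq-periodic}
\cdots\longrightarrow\bar R(E)\longrightarrow\bar R(E+F)\stackrel{t}{\longrightarrow}\bar R(E)\longrightarrow\cdots.
\end{equation}
It is exact: kernel and image are both $tR(E+F)/tR(E)$ at one place, and both $R(E)/tR(E+F)$ at the other. By \eqref{eq-hull}, the complexes obtained from \eqref{eq-periodic} by applying $\Gamma(U,-)$ and $H^1_\fm(-)$ have the same homology. The second consists of modules of finite length, so the lengths of its two homology modules differ by $\ell(E+F)-\ell(E)$. This number therefore depends only on the restriction of \eqref{eq-periodic} to $U$.

By Nakayama's lemma, $D$ is Cartier at the points of $U$ where $t$ vanishes. So on $U$, the complex \eqref{eq-periodic} for $E+D$ is the complex for $E$ tensored with $\bar R(D)$. By assumption, the two are isomorphic. Hence
$$\ell(E+D+F)-\ell(E+D)=\ell(E+F)-\ell(E).$$
As $E$ and $F$ are arbitrary, $\delta=\ell(E+D)-\ell(E)$ does not depend on $E$. Thus $\ell(0)+n\delta=\ell(nD)\ge0$ for all $n\in\ZZ$, which forces $\delta=0$.
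\end{proof}

It is essential that $D$ be vertical. On $xy=z^2-t^2$, twice the divisor $x=z-t=0$ is trivial on the punctured central fibre without being Cartier, cf.\ \cite{Ko14}.

\begin{proposition}[Extending trivializations]\label{prop-extend}
Let $W\subset\Spec R/tR$ be closed of codimension at least three in $\Spec R$, with $t^cH^2_W(R)=0$. Put $V=\Spec R\setminus W$. Let $G=R(D)$ for a vertical divisor $D$, let $i\ge1$, and let
$$\rho:(G/t^{i+c}G)|_V\to\shO_V/t^{i+c}$$
be an isomorphism. Then $G$ has a generator $u$ with $\rho(u)\equiv1$ modulo $t^i$.
\end{proposition}

\begin{proof}
For each $m\ge1$, there is an exact sequence
$$0\to R/t^mR\to\Gamma(V,\shO_V/t^m)\to H^1(V,\shO_V)=H^2_W(R).$$
Reduction from $m=i+c$ to $m=i$ acts on the last term as multiplication by $t^c$, which is zero. So $\rho$ induces a homomorphism $\rho_i:G/t^iG\to R/t^iR$. Its reduction $\rho_1:G/tG\to R/tR$ is an isomorphism on $V$. It is injective because $V$ contains the associated primes of $G/tG$.

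Suppose that the cokernel $Q$ of $\rho_1$ is non-zero, and localize at a minimal prime of its support. This prime lies in $W$, so now $\dim R\ge3$ and $Q$ has finite length. We get an exact sequence
$$0\to Q\to H^1_\fm(G/tG)\to H^1_\fm(R/tR)\to0,$$
which contradicts Lemma~\ref{lem-length}. Hence $\rho_1$ is bijective and $\rho_i$ is surjective. Any $u\in G$ with $\rho_i(u)=1$ generates $G$ by Nakayama's lemma.
\end{proof}

\section{Finite determinacy of the log central fibre}\label{sec-log}

Let $p$ and $N_p$ be as in Setup~\ref{setup}. Put $\eps=1$ if $p$ is finite and divides the multiplicity of some component of $X_0$, and $\eps=0$ otherwise. We write $X_i^\dagger\to Y_i^\dagger$ for the log morphism obtained by restricting the divisorial log structures to $t^i=0$.

\begin{theorem}\label{thm-log}
Suppose that $(W,N,c)$ controls $f$, and let $i\ge1$. Let $X'\to Y$ be flat of finite type and let $\varphi:X'_k\to X_k$ be a $Y$-isomorphism, where
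$$k\ge N+c+\eps+i\qquad\text{and}\qquad k\ge N_p.$$
Then the following hold.
\begin{enumerate}
\item At each point of $X_0\setminus W$, there is an \'etale local $Y$-isomorphism between $X'$ and $X$ that agrees with $\varphi$ modulo $t^{k-N}$.
\item $X'$ is normal at each point of $X'_0$.
\item The reduction of $\varphi$ modulo $t^i$ lifts canonically to an isomorphism ${X'_i}^\dagger\to X_i^\dagger$ over $Y_i^\dagger$. If $X_0$ is reduced, there is no other lift.
\end{enumerate}
\end{theorem}

A discrete valuation ring containing $\QQ$ is excellent, so the case $i=1$ gives (1)--(3) of Theorem~\ref{thm-intro}.

We define the lift at the generic points of $X_0$ and then show that it extends. The definition is familiar from the theory of truncated valuation rings of Krasner and Deligne \cite{De84}. Let $\shO$ and $\shO'$ be discrete valuation rings dominating $B$, with fraction fields $K$ and $K'$. Let $\varphi:\shO/t^k\to\shO'/t^k$ be a $B$-isomorphism, and let $1\le j<k$. If $a\in\shO$ divides $t$, then a lift $a'\in\shO'$ of $\varphi(a)$ is unique up to a factor in $1+t^{k-1}\shO'$. Choose a uniformizer $\pi$ of $\shO$ and define an isomorphism
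$$\theta:K^\times/(1+t^j\shO)\to K'^\times/(1+t^j\shO'),\qquad u\pi^n\mapsto u'\pi'^n\quad(u\in\shO^\times,\ n\in\ZZ).$$
Then $\theta(a)=a'$ for every $a$ dividing $t$. In particular, $\theta$ does not depend on $\pi$, and $\theta(t)=t$. On elements of non-negative valuation, $\theta$ is compatible with $\varphi$ modulo $t^j$. The construction commutes with unramified extensions.

\begin{lemma}\label{lem-theta}
Let $\psi:\shO\to\shO'$ be a $B$-isomorphism, and let $e$ be the valuation of $t$. Assume that $\psi$ agrees with $\varphi$ modulo $t^{j+1}$, or that $e$ is invertible in $\shO$ and they agree modulo $t^j$. Then $\psi$ induces $\theta$.
\end{lemma}

\begin{proof}
The two maps agree on units. It remains to show that $\lambda=\psi(\pi)/\pi'$ is $1$ modulo $t^j$. This is clear in the first case. In the second case, both maps fix $t$, so $\lambda^e\equiv1$ modulo $t^j$. This suffices if $e=1$. If $e>1$, then $\lambda\equiv1$ modulo $\pi'$. Hence $1+\lambda+\dots+\lambda^{e-1}$ is a unit, and $\lambda\equiv1$ modulo $t^j$.
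\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-log}]
Part (1) is Theorem~\ref{thm-etale} with $Z=\emptyset$. Part (2) follows from (1) and Proposition~\ref{prop-normal}, which also gives $t^c\shH^2_W(\shO_{X'})=0$. The proof of (3) uses only these facts, so it is symmetric in $X$ and $X'$.

Let $R$ and $R'$ be the strict henselizations of $X$ and $X'$ at a geometric point of $X_0$. The stalk of the log structure $\shM_{X_i}$ at this point is
$$\big(R\cap R[1/t]^\times\big)\big/(1+t^iR).$$
Let $\shK$ be the direct image on $X_0$ of the restriction of $\shM_{X_i}^{\mathrm{gp}}$ to the generic points. Its stalk is
$$\prod_\eta\Frac(R)^\times/(1+t^iR_\eta),$$
where $\eta$ runs over the minimal primes of $tR$. Since $R$ is normal, $\shM_{X_i}\to\shK$ is injective. The same holds for $X'$, and $\theta$ identifies $\shK$ with the corresponding sheaf $\shK'$. We claim that it identifies the subsheaves $\shM_{X_i}$ and $\shM_{X'_i}$.

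Let $u'\in R'\cap R'[1/t]^\times$. Let $D$ be the effective vertical divisor on $\Spec R$ that has the same multiplicities as the divisor of $u'$, and put $G=R(-D)$. We use $\theta$ at the level $j=i+c$. For each $\eta$, choose $s_\eta\in\Frac(R)^\times$ representing $\theta^{-1}(u')$. Division by $s_\eta$ is an isomorphism
$$\rho_\eta:(G/t^jG)_\eta\to(R/t^jR)_\eta$$
that does not depend on this choice.

Let $y$ be a prime of $R$ that contains $t$ and does not lie over $W$. By (1), there is an isomorphism $\psi$ from the strict henselization of $R_y$ to that of $R'_y$ that agrees with $\varphi$ modulo $t^{k-N}$. We have $k-N\ge j+\eps$. By Lemma~\ref{lem-theta}, the element $v=\psi^{-1}(u')$ represents $\theta^{-1}(u')$ at every minimal prime of $t$. It is invertible away from $t=0$, so its divisor is the pull-back of $D$. Division by $v$ therefore extends the $\rho_\eta$ to an isomorphism in an \'etale neighbourhood of $y$. Such extensions are unique because $R/t^jR$ has no embedded primes. They thus descend and glue to an isomorphism $\rho$ over the complement of the preimage of $W$.

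Proposition~\ref{prop-extend} gives a generator $u$ of $G$ with $u/s_\eta\in1+t^iR_\eta$ for all $\eta$. So $u\in R\cap R[1/t]^\times$, and $\theta(u)=u'$ in $\shK'$. By symmetry, the claim follows.

The resulting isomorphism $\shM_{X_i}\to\shM_{X'_i}$ fixes $t$ and is given by $\varphi$ on units. It is compatible with the maps to the structure sheaves at the generic points, and hence everywhere, because $X_i$ has no embedded points. This is the required lift. If $X_0$ is reduced, the stalks at the generic points are generated by $t$ and the units. Any lift then agrees with $\theta$ at these points, and hence everywhere.
\end{proof}

Since nothing is assumed about the nearby fibres in characteristic zero, we obtain a statement about arbitrary Cartier divisors. It applies, for instance, to the preimage of a Cartier divisor in a base of any dimension.

\begin{corollary}
Let $D$ be an effective Cartier divisor on a normal variety $X$ over a field of characteristic zero. There is an integer $k$ with the following property. Let $D'$ be an effective Cartier divisor on a scheme $X'$ of finite type over the same field, and let $kD'\to kD$ be an isomorphism over this field that identifies $D'$ with $D$. Then it induces an isomorphism between the restrictions to $D'$ and $D$ of the divisorial log structures.
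\end{corollary}

\begin{proof}
Cover $D$ by finitely many affine open sets on which it has an equation $t$. Regard each $t$ as a map to the affine line, and choose $k$ so that Theorem~\ref{thm-intro} applies to all these maps over the local ring of the origin. A local lift of $t|_{kD}$ to $X'$ is an equation of $D'$, so the theorem gives local isomorphisms. They glue because $\theta$ does not depend on the equations.
\end{proof}

\section{Sharpness of the bounds}\label{sec-sharp}

Throughout, $B=\kk[t]_{(t)}$ for an algebraically closed field $\kk$. We take $\kk=\CC$ except in \S\ref{subsec-charp}.

\subsection{Characteristic zero}\label{subsec-char0}
The family $xy=t^N$ has $T^1\cong B/t^N$ and $T^2=0$, and it agrees with $xy=t^{N+1}$ modulo $t^N$. At the origin, its log structure modulo units is generated by $x,y,t$ with the relation $xy=t^N$. This monoid, together with the element $t$, determines $N$. So the order $k=N$ is too small for Theorems~\ref{thm-formal}--\ref{thm-analytic}, and for Theorem~\ref{thm-intro} with $c=0$.

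Now let $k\ge2N$ and $j=k-N$. The substitution $x\mapsto(1+t^j)x$, $y\mapsto y$ is an automorphism of $X_k$. Suppose that it agrees with an automorphism of $\widehat X$ modulo $t^{j+1}$. Then
$$\big((1+t^j)x+t^{j+1}a\big)\big(y+t^{j+1}b\big)=t^N$$
for some $a,b\in\widehat A$. Subtracting $xy=t^N$ and dividing by $t^{j+1}$ gives $t^{N-1}\in(x,y,t^{j+1})$. This is false in $\widehat A/(x,y)=B/t^N$. So the exponent $k-N$ cannot be increased.

\subsection{Characteristic $p$}\label{subsec-charp}
Let $\kk$ have characteristic $p$, and consider the hypersurfaces
$$X:\ x^p-t^Nx=0,\qquad X':\ x^p-t^Nx-t^ky=0$$
in $\Spec B[x,y]$. The first is reducible and has $T^1=A/t^N$ and $T^2=0$. Give $t,x,y$ the weights $p,k,0$. For $1\le k\le N_p$, the part of lowest weight of the second equation is irreducible in $\kk[y][t,x]$, being linear in $y$ with coprime coefficients. So $\widehat A'$ is a domain, and the conclusion of Theorem~\ref{thm-formal} fails.

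For $k<N_p$, this part is $x^p-t^ky$. It stays irreducible in $\kk[[y]][t,x]$ by Eisenstein's criterion. So the complete local ring of $X'$ at the origin is a domain, and the conclusion of Theorem~\ref{thm-etale} fails.

\subsection{The condition on $T^2$}
For each $m\ge2$, we construct a family with $tT^1=0$ that is not determined modulo $t^m$.

Let $P_1=B[x_{ab}]$ be the coordinate ring of the space of $m\times(m+2)$ matrices, and let $Q$ be its quotient by the maximal minors. This is a domain of codimension three, and it is rigid, that is, $T^1(Q/B,Q)=0$ \cite[\S15]{BV88}. Put $P_2=P_1[v]$, map it to $Q$ by $v\mapsto0$, and let $S=P_1\times_QP_2$. Evaluation of the first or the second component at $(x_{ab})=t\cdot(1_m\,|\,0)$, $v=0$ gives two maps $e_1,e_2:S\to B$. They agree modulo $t^m$. Map $P_3=B[u_1,u_2,u_3]$ to $B$ by $u_l\mapsto0$, and put
$$A=S\times_{e_1,B}P_3,\qquad A'=S\times_{e_2,B}P_3.$$
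These algebras are flat of finite type and agree modulo $t^m$. Each has three smooth branches of distinct dimensions. The first and third branches meet in a curve for $A$, but only at the origin for $A'$. So the complete local rings at the origin are not isomorphic.

Let $\tilde A=P_1\times P_2\times P_3$. There is an exact sequence of $A$-modules
$$0\to A\to\tilde A\to Q\oplus B\to0.$$
Schlessinger's depth argument \cite{Sc71} shows that $T^1(A/B,\tilde A)=0$. Indeed, write $A=B[z]/J$. The smooth locus $U$ of $X\to Y$ is the complement in $\Spec\tilde A$ of a subset of codimension at least three, so $H^1(U,T_{U/Y})=0$. Hence every homomorphism $J\to\tilde A$ comes over $U$ from a derivation $B[z]\to\Gamma(U,\shO_U)=\tilde A$. It follows that $T^1(A/B,A)$ is a quotient of the cokernel of
$$\Der_B(\tilde A,\tilde A)\to\Der_B(A,Q)\oplus\Der_B(A,B).$$

The first component of this map is surjective. To see this, let $\delta:A\to Q$ be a derivation. The ideal $(u_1,u_2,u_3)$ is killed by $(x_{11}-t,x_{11}-t,0)\in A$, which is non-zero in $Q$. So $\delta$ factors through $S$. By rigidity, its restrictions to the kernels of $P_1\to Q$ and $P_2\to Q$ come from vector fields on $\Spec P_1$ and $\Spec P_2$. After subtracting these, we are left with a derivation of $Q$, and this lifts to $P_1$.

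The image also contains $0\oplus t\Der_B(A,B)$. A derivation $A\to B$ is determined by its values on the $x_{ab}$ and the $u_l$, since these functions generate $A$ near the generic point of the section. The vector fields given by $\mathfrak{gl}_{m+2}(B)$, acting on $P_1$ and $P_2$ simultaneously, map to zero in $\Der_B(A,Q)$. On the $x_{ab}$ they realize all values divisible by $t$. The fields $\partial/\partial u_l$ realize all values on the $u_l$. Hence $tT^1(A/B,A)=0$.

\subsection{The order $N+c$}
We finish the proof of Theorem~\ref{thm-intro}. By \S\ref{subsec-char0} we may assume $c\ge1$. Put $k=N+c$. Inside $\Pi=\Spec B[x,y,z]/(x+y+z-t^c)$, consider the surfaces
$$S:\ xyz=t^{3c+N},\qquad S':\ xyz=t^{3c+N}(1+x).$$
Their central fibre $S_0$ consists of three lines through the origin of a plane. Both surfaces are normal along $S_0$, and the generic fibre of $S$ is smooth.

Let $\bar\Pi$ be the blow-up of $\Pi$ in $(x,y,z)=(x,y,t^c)$. Denote the homogeneous coordinates by $\mathsf x,\mathsf y,\mathsf z$, and put $\mathsf s=\mathsf x+\mathsf y+\mathsf z$. Since $x\mathsf s=t^c\mathsf x$, the strict transforms of $S$ and $S'$ are
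$$\bar C:\ \mathsf{xyz}=t^N\mathsf s^3,\qquad \bar C':\ \mathsf{xyz}=t^N\mathsf s^3+t^{k}\mathsf s^2\mathsf x.$$
They agree modulo $t^k$. Their central fibre is a triangle with one line attached to each side. The local equation is $uv=t^N$ at the corners of the triangle, and $uv=t^c$ at the three other nodes. Near the latter, $\bar\Pi$ is the product of $\{uv=t^c\}$ with a line, and $\bar C,\bar C'$ are \'etale over the first factor.

Let $\tilde\Pi\to\bar\Pi$ be the blow-up of the ideals $(x,y,t^a)$ for $0<a<c$. Locally it is the minimal resolution of this first factor. The preimages $C,C'$ of $\bar C,\bar C'$ are flat over $Y$ and satisfy $C_k=C'_k$. Each node of $C\to Y$ has the equation $uv=t$ or $uv=t^N$. The singularities that we resolved are rational, so
$$H^1(C,\shO_C)=H^1(\bar C,\shO_{\bar C})=H^2(\bar\Pi,\shO(-3))\cong B/t^c.$$
The last isomorphism follows by flat base change from the blow-up of a point in affine three-space.

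Let $L$ be a high power of an ample line bundle on $\tilde\Pi$, so that $H^1(C,L^m)$, $H^1(C',L^m)$ and $H^1(C,\omega_C\otimes L^m)$ vanish for all $m>0$. Define
$$X=\Spec\bigoplus_{m\ge0}H^0(C,L^m),\qquad X'=\Spec\bigoplus_{m\ge0}H^0(C',L^m).$$
These are flat of finite type over $Y$, and $X$ is normal of dimension three. In degree zero we have the coordinate rings of $S$ and $S'$, which agree modulo $t^k$. In degree $m>0$, both reductions are $H^0(C_k,L^m)$. This defines an isomorphism $\varphi:X'_k\to X_k$.

Let $E\subset C$ be the exceptional curve of $C\to S$, viewed in the zero section of the total space $\tilde X$ of $L^{-1}$ over $C$. The map $\tilde X\to X$ contracts $E$ to a point $w$ and is an isomorphism elsewhere. So $X\setminus\{w\}$ is smooth over $C$, and condition (a) holds for $W=\{w\}$. Moreover, $H^2_w(\shO_X)=H^1(\tilde X\setminus E,\shO)$ sits in an exact sequence
$$\bigoplus_{m\ge0}H^1(C,L^m)\to H^2_w(\shO_X)\to H^2_E(\tilde X,\shO)=\bigoplus_{m>0}H^1_E(C,L^{-m}).$$
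By duality for the proper map $C\to S$, the module $H^1_E(C,L^{-m})$ is dual to $H^1(C,\omega_C\otimes L^m)=0$. So $H^2_w(\shO_X)$ is a quotient of $B/t^c$, and $(\{w\},N,c)$ controls $X\to Y$.

Suppose that the reduction of $\varphi$ modulo $t$ lifts to a log isomorphism over $0^\dagger$. As $X_0$ is reduced, the lift preserves the vanishing orders along the components of $X_0$. The functions $x,y,z$ are sections of both log structures at $w$, and they have the same vanishing orders on $X$ as on $X'$. Indeed, along each component two of the three orders are at most $c<k$, and the sum of the three is $3c+N$. So the lift sends $x,y,z$ to $\lambda_xx,\lambda_yy,\lambda_zz$ for units $\lambda_x,\lambda_y,\lambda_z$ on an \'etale neighbourhood of $w$ in $X_0$. Comparing the equations of $S$ and $S'$ gives
$$\lambda_x\lambda_y\lambda_z(1+x)=1.$$
Compatibility with the maps to $\shO_{X_0}$ gives $(\lambda_x-1)x=0$, and similarly for $y$ and $z$. On the closed subscheme $S_0\subset X_0$, this means that $\lambda_x-1\in(yz)$, $\lambda_y-1\in(xz)$ and $\lambda_z-1\in(xy)$. Hence $x$ lies in the square of the maximal ideal of $S_0$ at the origin, which is false. So part (3) of Theorem~\ref{thm-intro} fails for $k=N+c$.\qed

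\end{document}
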